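\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}

\title[Codimension reduction for pinched translators]{A short proof of codimension reduction for quadratically pinched translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Impera, Rimoldi and Ruatta proved that a complete, connected translator of dimension $n\geq2$ in $\mathbb R^{n+p}$ with
\[
|B|^2\leq\left(\frac{4}{3n}-\varepsilon_0\right)|\mathbf H|^2,\qquad \varepsilon_0>0,
\]
is a plane or a strictly mean convex hypersurface of an $(n+1)$-dimensional affine subspace. We give a short proof, which treats all dimensions at once and also allows $\varepsilon_0=0$. We regard $|B|^2-\frac{4}{3n}|\mathbf H|^2$ as the trace of a symmetric form on the normal bundle, and we apply Simons' identity in an eigenbasis of that form. The mixed gradient terms of the earlier proofs then never appear, and we obtain a function $\omega\geq0$ that controls the failure of planarity and satisfies $\Delta_\rho\omega\geq2\omega^2$, where $\Delta_\rho$ is the drift Laplacian.
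\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $p\geq1$, and consider an isometric immersion $x:M^n\to\mathbb R^{n+p}$ with second fundamental form $B$ and mean curvature vector $\mathbf H\doteq\tr_gB$. We call $x$ a \emph{translator} if, for a fixed unit vector $\vec v$,
\begin{equation}\label{eq:translator}
    \mathbf H=\vec v^{\perp}.
\end{equation}
The submanifolds $x(M)+t\vec v$ then move by mean curvature flow. The natural elliptic operator on a translator is the drift Laplacian of the weight $\rho\doteq-\langle\vec v,x\rangle$,
\begin{equation*}
    \Delta_\rho\varphi\doteq\Delta\varphi+\langle\vec v^\top,\nabla\varphi\rangle .
\end{equation*}

Andrews and Baker \cite{AB} showed that closed flows of any codimension preserve the \emph{quadratic pinching} $|B|^2<c|\mathbf H|^2$ when $c\leq\frac4{3n}$. Naff \cite{Naff} discovered that pinched flows become codimension one at their singularities. His planarity estimate bounds the component $B_I$ of $B$ orthogonal to the principal normal $\nu\doteq\mathbf H/|\mathbf H|$. It reaches $c=\frac4{3n}$ for $n\geq7$ and a smaller constant for $n\in\{5,6\}$. Lee, Naff and Zhu \cite{LNZ} proved a scale-invariant version suited to ancient solutions, and Cheng \cite{Cheng} localized it. In dimensions five and six, the constant $\frac4{3n}$ was reached by Impera, Rimoldi and Ruatta for self-shrinkers \cite{IRRs} and translators \cite{IRR}, by Lynch \cite{Lynch} for closed flows, and by Ruatta \cite{Ruatta} for space-time proper ancient flows. Chow \cite{Chow} obtained codimension reduction at singularities of closed flows with $n\geq10$ under different curvature conditions, by deforming curvature cones.

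The purpose of this paper is to give a short proof of the main result of \cite{IRR}, in the following stronger form.

\begin{thm}[Codimension reduction]\label{thm:main}
    Let $n\geq2$ and $p\geq1$. Suppose that the translator $x:M^n\to\mathbb R^{n+p}$ is complete, connected and without boundary, and that
    \begin{equation}\label{eq:pinching}
        |B|^2\leq\frac4{3n}|\mathbf H|^2\qquad\text{on }M.
    \end{equation}
    Then exactly one of the following occurs.
    \begin{enumerate}
        \item $B\equiv0$, and $x$ maps $M$ isometrically onto an affine $n$-plane containing the direction $\vec v$.
        \item $|\mathbf H|>0$, $B_I=0$ and $\nabla^\perp\nu=0$ on all of $M$. There is an $(n+1)$-dimensional linear subspace $W$ such that $\vec v\in W$ and $x(M)\subseteq A\doteq x(q_0)+W$, where $q_0\in M$. As an immersion into $A$, the map $x$ has normal space $\mathbb R\nu$ and is an orientable codimension one translator with velocity $\vec v$.
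    \end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{IRR}, except that there the constant in \eqref{eq:pinching} is $\frac4{3n}-\varepsilon_0$ with $\varepsilon_0>0$. To our knowledge the case $\varepsilon_0=0$ is new. We do not revisit the classification in \cite[Theorem 1.2]{IRR}.

The proofs in \cite{Naff,LNZ,Cheng,IRR,Lynch,Ruatta} all rest on Naff's equation for $|B_I|^2$. That equation contains mixed gradient terms involving $\nabla^\perp\nu$. They have no sign, and absorbing them is the main difficulty. For $n\geq5$ this is done in \cite{IRR} by several completions of squares and an auxiliary algebraic inequality, and more briefly in \cite{Lynch} by a new sharp Kato-type inequality. Neither argument covers $n\leq4$. In those dimensions, \cite[Section 8]{IRR} and \cite{Ruatta} use a compactness criterion that depends on a theorem of Lee and Topping when $n\in\{3,4\}$, and on theorems of White and of M\"uller and \v Sver\'ak when $n=2$.

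We never differentiate $|B_I|^2$. Instead we use the symmetric form
\begin{equation}\label{eq:P}
    P(\xi,\eta)\doteq\langle S_\xi,S_\eta\rangle-\frac4{3n}\langle\mathbf H,\xi\rangle\langle\mathbf H,\eta\rangle
\end{equation}
on the normal bundle, where $S_\xi$ is the shape operator. Its trace is $-f$, where
\begin{equation*}
    f\doteq\frac4{3n}|\mathbf H|^2-|B|^2
\end{equation*}
is the usual pinching function, and its trace over the hyperplane $\nu^\perp$ is $|B_I|^2$. We replace $|B_I|^2$ by the \emph{largest} trace $\sigma$ of $P$ over a hyperplane of the normal space. Since $\sigma$ is a maximum, its Laplacian at a point can be bounded from below using any extension of the maximizing hyperplane, and we choose one that is parallel at that point. No mixed gradient terms arise. A single computation, Proposition \ref{prop:key}, controls both $\sigma$ and $f$, and it gives $\Delta_\rho\omega\geq2\omega^2$ for $\omega\doteq\sigma^2/f$ and every $n\geq2$. Beyond basic Riemannian geometry, we quote only Simons' identity, the strong maximum principle and the Omori--Yau maximum principle.

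Several ingredients are borrowed. The Gram matrix of the shape operators is a classical tool for minimal submanifolds \cite{Simons,CdCK}, and Lu \cite{Lu} combined its eigenvalues with Simons' identity. Testing a tensor on vectors that are parallel at a point is the device behind Hamilton's maximum principle \cite{Hamilton}. The quotient $\sigma^2/f$ is modelled on the quotients of powers of $|B_I|^2$ and $f$ in \cite{Naff,LNZ}. The overall scheme, in which the strong maximum principle for $f$ is followed by the Omori--Yau principle for such a quotient, is that of \cite{IRR}. What we add is the use of $P$ and $\sigma$, and the inequality of Proposition \ref{prop:key}.

Section \ref{sec:prelim} sets up notation and recalls two classical inequalities. Section \ref{sec:translators} contains the standard facts on translators that we need. The new argument is in Section \ref{sec:pinched}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

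\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The second fundamental form}

We write $\overline\nabla$, $\nabla$ and $\nabla^\perp$ for the Euclidean, Levi-Civita and normal connections. The last symbol also denotes the induced connection on normal-valued tensors. Its rough Laplacian is $\Delta^\perp$, and $\Delta^\perp_\rho\doteq\Delta^\perp+\nabla^\perp_{\vec v^\top}$. The shape operators are defined by $\langle S_\xi X,Y\rangle=\langle B(X,Y),\xi\rangle$, and matrices carry the inner product $\langle X,Y\rangle=\tr(X^TY)$.

Given local orthonormal frames $\{e_i\}_{i=1}^n$ of $TM$ and $\{\nu_\alpha\}_{\alpha=1}^p$ of $NM$, we set
\begin{equation*}
    h^\alpha\doteq\langle B,\nu_\alpha\rangle,\qquad H^\alpha\doteq\tr h^\alpha,\qquad \mathring h^\alpha\doteq h^\alpha-\frac{H^\alpha}{n}g,\qquad |\mathring B|^2\doteq\sum_\alpha|\mathring h^\alpha|^2 .
\end{equation*}
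The normal frame is \emph{not} assumed to contain $\nu$. Where $\mathbf H\neq0$ we put $B_I\doteq B-\langle B,\nu\rangle\nu$.

By Codazzi's equation, $\nabla^\perp B$ is totally symmetric. Simons' identity \cite{Simons}, written for an arbitrary Euclidean submanifold as in \cite{AB}, states that
\begin{equation}\label{eq:simons_general}
    \bigl\langle(\Delta^\perp B)(e_i,e_j),\nu_\alpha\bigr\rangle
    =\bigl\langle(\nabla^\perp)^2_{e_i,e_j}\mathbf H+B(S_{\mathbf H}e_i,e_j),\nu_\alpha\bigr\rangle-\mathcal Q^\alpha_{ij},
\end{equation}
where
\begin{equation*}
    \mathcal Q^\alpha\doteq\sum_\beta\langle h^\alpha,h^\beta\rangle h^\beta+\sum_\beta\bigl[[h^\alpha,h^\beta],h^\beta\bigr].
\end{equation*}

\subsection{Algebraic and gradient estimates}

Part (i) below is a form of the commutator inequality of \cite[Lemma 1]{CdCK}; see also \cite[Lemma 2.1]{Lynch}. Part (ii) is due to Huisken \cite{Huisken}. We recall the proofs.

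\begin{lem}\label{lem:classical}
    \leavevmode
    \begin{enumerate}
        \item[(i)] Symmetric matrices $X,Y$ satisfy $|[X,Y]|^2\leq2|X|^2|Y|^2-2\langle X,Y\rangle^2$.
        \item[(ii)] A totally symmetric $3$-tensor $T$ on $\mathbb R^n$ with trace $t_i\doteq\sum_kT_{ikk}$ satisfies $|t|^2\leq\frac{n+2}3|T|^2$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (i) We may assume that $X$ is diagonal, with entries $a_i$. Since $(a_i-a_j)^2\leq2|X|^2$, Cauchy--Schwarz gives
    \begin{equation*}
        |[X,Y]|^2+2\langle X,Y\rangle^2=\sum_{i\neq j}(a_i-a_j)^2Y_{ij}^2+2\Bigl(\sum_ia_iY_{ii}\Bigr)^2\leq2|X|^2|Y|^2 .
    \end{equation*}

    (ii) The tensor $E_{ijk}\doteq t_i\delta_{jk}+t_j\delta_{ik}+t_k\delta_{ij}$ satisfies $\langle T,E\rangle=3|t|^2$ and $|E|^2=3(n+2)|t|^2$. Apply Cauchy--Schwarz.
\end{proof}

\section{Translators and the drift Laplacian}\label{sec:translators}

\subsection{Simons' equation for translators}

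\begin{lem}
    On a translator, for every tangent vector $X$ and every $\alpha$,
    \begin{align}
        \nabla^\perp_X\mathbf H&=-B(X,\vec v^\top),\label{eq:gradH}\\
        \langle\Delta^\perp_\rho B,\nu_\alpha\rangle&=-\mathcal Q^\alpha,\label{eq:simonsB}\\
        \langle\Delta^\perp_\rho\mathbf H,\nu_\alpha\rangle&=-\sum_\beta\langle h^\alpha,h^\beta\rangle H^\beta.\label{eq:simonsH}
    \end{align}
\end{lem}
\begin{proof}
    By \eqref{eq:translator}, $\overline\nabla_X(\vec v^\top+\mathbf H)=0$. The normal part of this equation is \eqref{eq:gradH}, and the tangential part is $\nabla_X\vec v^\top=S_{\mathbf H}X$. Differentiating \eqref{eq:gradH} and using Codazzi's equation, we find
    \begin{equation*}
        (\nabla^\perp)^2_{e_i,e_j}\mathbf H=-(\nabla^\perp_{\vec v^\top}B)(e_i,e_j)-B(S_{\mathbf H}e_i,e_j).
    \end{equation*}
    Inserting this in \eqref{eq:simons_general} gives \eqref{eq:simonsB}, whose trace is \eqref{eq:simonsH}.
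\end{proof}

\subsection{The Omori--Yau maximum principle}

The theorem of Omori and Yau \cite{Omori,Yau} is the following. If $M$ is complete with Ricci curvature bounded from below, and $\varphi\in C^2(M)$ is bounded from below, then there are points $q_k\in M$ with
\begin{equation}\label{eq:OY}
    \varphi(q_k)\to\inf_M\varphi,\qquad|\nabla\varphi|(q_k)<\frac1k,\qquad\Delta\varphi(q_k)>-\frac1k .
\end{equation}
We use it through a standard Liouville argument, which goes back to Cheng and Yau \cite{ChengYau}.

\begin{lem}\label{lem:liouville}
    On a complete translator satisfying \eqref{eq:pinching}, every smooth function $\omega\geq0$ with $\Delta_\rho\omega\geq2\omega^2$ vanishes identically.
\end{lem}
\begin{proof}
    Since $|\mathbf H|\leq|\vec v|=1$, the pinching bounds $|B|$, and Gauss' equation then bounds the Ricci curvature. Let $\varphi\doteq(1+\omega)^{-1/2}\in(0,1]$, so that $\omega=\varphi^{-2}-1$. Using $|\vec v^\top|\leq1$,
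    \begin{equation*}
        (1-\varphi^2)^2=\varphi^4\omega^2\leq\frac12\varphi^4\Delta_\rho\omega
        =3|\nabla\varphi|^2-\varphi\Delta_\rho\varphi
        \leq3|\nabla\varphi|^2+|\nabla\varphi|-\varphi\Delta\varphi .
    \end{equation*}
    At the points \eqref{eq:OY} the right-hand side is at most $3/k^2+2/k$. Hence $\inf_M\varphi=1$, that is, $\omega\equiv0$.
\end{proof}

\section{Quadratically pinched translators}\label{sec:pinched}

\subsection{The drift Laplacian of \texorpdfstring{$P$}{P}}

Let $P$ be the form \eqref{eq:P}, with components $P_{\alpha\beta}\doteq P(\nu_\alpha,\nu_\beta)$ and eigenvalues $\lambda_1\leq\dots\leq\lambda_p$. With $w_\alpha\doteq H^\alpha/\sqrt{3n}$, the definition of $P$ reads
\begin{equation}\label{eq:gram}
    \langle h^\alpha,h^\beta\rangle=P_{\alpha\beta}+4w_\alpha w_\beta,
    \qquad\text{or equivalently}\qquad
    \langle\mathring h^\alpha,\mathring h^\beta\rangle=P_{\alpha\beta}+w_\alpha w_\beta .
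\end{equation}
Taking traces,
\begin{equation}\label{eq:traces}
    \sum_\alpha\lambda_\alpha=-f,\qquad|w|^2=|\mathring B|^2+f .
\end{equation}

Given $q\in M$, choose an orthonormal basis of $N_qM$ in which $P_{\alpha\beta}=\lambda_\alpha\delta_{\alpha\beta}$, and extend it by $\nabla^\perp$-parallel transport along the geodesics issuing from $q$. We say that the resulting smooth local frame is \emph{centred at $q$}. Its first and second covariant derivatives along each of these geodesics vanish, so
\begin{equation}\label{eq:frame}
    \nabla^\perp\nu_\alpha=0\quad\text{and}\quad\Delta^\perp\nu_\alpha=0\qquad\text{at }q .
\end{equation}
The frame need not diagonalize $P$ away from $q$.

\begin{prop}\label{prop:key}
    On any translator, take a normal frame centred at $q$. For each $\alpha$, the function $P_{\alpha\alpha}$ satisfies at $q$
    \begin{equation}\label{eq:key}
        \frac12\Delta_\rho P_{\alpha\alpha}\geq\frac{5n-8}{9n}|\nabla h^\alpha|^2+\lambda_\alpha^2-2|\mathring B|^2\lambda_\alpha+2fw_\alpha^2 .
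    \end{equation}
\end{prop}
\begin{proof}
    We compute at $q$. By \eqref{eq:frame}, $\nabla h^\alpha$, $\Delta_\rho h^\alpha$ and $\Delta_\rho H^\alpha$ are the $\nu_\alpha$-components of $\nabla^\perp B$, $\Delta^\perp_\rho B$ and $\Delta^\perp_\rho\mathbf H$. Apply $\Delta_\rho$ to $P_{\alpha\alpha}=|h^\alpha|^2-\frac4{3n}(H^\alpha)^2$. From \eqref{eq:simonsB}, \eqref{eq:simonsH} and the identity $\langle X,[[X,Y],Y]\rangle=|[X,Y]|^2$ for symmetric matrices, we get
    \begin{equation}\label{eq:expansion}
        \frac12\Delta_\rho P_{\alpha\alpha}=|\nabla h^\alpha|^2-\frac4{3n}|\nabla H^\alpha|^2-\sum_\beta\langle h^\alpha,h^\beta\rangle P_{\alpha\beta}-\sum_\beta|[h^\alpha,h^\beta]|^2 .
    \end{equation}

    The tensor $\nabla h^\alpha$ is totally symmetric at $q$, with trace $\nabla H^\alpha$. By Lemma \ref{lem:classical}(ii),
    \begin{equation*}
        |\nabla h^\alpha|^2-\frac4{3n}|\nabla H^\alpha|^2\geq\left(1-\frac{4(n+2)}{9n}\right)|\nabla h^\alpha|^2=\frac{5n-8}{9n}|\nabla h^\alpha|^2 .
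    \end{equation*}
    Since $P$ is diagonal at $q$, \eqref{eq:gram} gives
    \begin{equation*}
        \sum_\beta\langle h^\alpha,h^\beta\rangle P_{\alpha\beta}=\lambda_\alpha^2+4\lambda_\alpha w_\alpha^2 .
    \end{equation*}
    Finally $[h^\alpha,h^\beta]=[\mathring h^\alpha,\mathring h^\beta]$, so Lemma \ref{lem:classical}(i), \eqref{eq:gram} and \eqref{eq:traces} give, in this order,
    \begin{align*}
        \sum_\beta|[h^\alpha,h^\beta]|^2
        &\leq2|\mathring h^\alpha|^2|\mathring B|^2-2\sum_\beta\langle\mathring h^\alpha,\mathring h^\beta\rangle^2\\
        &=2(\lambda_\alpha+w_\alpha^2)|\mathring B|^2-2\left(\lambda_\alpha^2+2\lambda_\alpha w_\alpha^2+w_\alpha^2|w|^2\right)\\
        &=2|\mathring B|^2\lambda_\alpha-2\lambda_\alpha^2-4\lambda_\alpha w_\alpha^2-2fw_\alpha^2 .
    \end{align*}
    When these three formulas are inserted in \eqref{eq:expansion}, the terms $4\lambda_\alpha w_\alpha^2$ cancel and \eqref{eq:key} remains.
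\end{proof}

\subsection{The differential inequality for \texorpdfstring{$f$}{f}}

\begin{cor}\label{cor:f}
    On any translator of dimension $n\geq2$,
    \begin{equation}\label{eq:f}
        -\frac12\Delta_\rho f\geq\frac{5n-8}{9n}|\nabla^\perp B|^2+|P|^2+4|\mathring B|^2f .
    \end{equation}
    If $M$ is connected and \eqref{eq:pinching} holds, then either $B\equiv0$ or $f>0$ everywhere.
\end{cor}
\begin{proof}
    Sum \eqref{eq:key} over all $\alpha$. By \eqref{eq:traces}, the last two terms add up to $2f|\mathring B|^2+2f|w|^2=4|\mathring B|^2f+2f^2$. This proves \eqref{eq:f}.

    Under \eqref{eq:pinching} we have $f\geq0$, and so $\Delta_\rho f\leq0$ because $5n-8>0$. By the strong maximum principle, $f$ is positive everywhere or identically zero. In the second case \eqref{eq:f} forces $\nabla^\perp B\equiv0$. Then \eqref{eq:simonsH} gives $0=\langle\Delta^\perp_\rho\mathbf H,\mathbf H\rangle=-|S_{\mathbf H}|^2$. Thus $|\mathbf H|^2=\tr S_{\mathbf H}=0$, and $B\equiv0$ by \eqref{eq:pinching}.
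\end{proof}

\subsection{The differential inequality for \texorpdfstring{$\omega$}{omega}}

Suppose now that $f>0$, so that in particular $\mathbf H\neq0$. We define
\begin{equation*}
    \sigma\doteq\sum_{\alpha\geq2}\lambda_\alpha=-f-\lambda_1,\qquad\omega\doteq\frac{\sigma^2}f ,
\end{equation*}
with $\sigma=0$ when $p=1$.

\begin{prop}\label{prop:omega}
    On a translator with $n\geq2$ and $f>0$, the functions $\sigma$ and $\omega$ are smooth, and
    \begin{equation*}
        |B_I|^2\leq\sigma,\qquad\Delta_\rho\omega\geq2\omega^2 .
    \end{equation*}
\end{prop}
\begin{proof}
    On the hyperplane $\nu^\perp$ of the normal space we have $P(\xi,\xi)=|S_\xi|^2\geq0$. Hence $P$ has at most one negative eigenvalue, counted with multiplicity. As $\tr P=-f<0$, it has exactly one. So $\lambda_1$ is everywhere a simple eigenvalue, and $\lambda_1$, $\sigma$ and $\omega$ are smooth. Moreover, since $P(\nu,\nu)\geq\lambda_1$,
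    \begin{equation}\label{eq:sigma_bounds}
        0\leq|B_I|^2=\tr P-P(\nu,\nu)\leq\sigma\leq-\lambda_1\leq|P| .
    \end{equation}

    Fix $q\in M$ and a frame centred at $q$. The function $\sigma-\sum_{\alpha\geq2}P_{\alpha\alpha}=P_{11}-\lambda_1$ is nonnegative near $q$ and vanishes at $q$, so its drift Laplacian at $q$ is nonnegative. Summing \eqref{eq:key} over $\alpha\geq2$ and dropping nonnegative terms, we obtain at $q$
    \begin{equation}\label{eq:sigma}
        \Delta_\rho\sigma\geq\sum_{\alpha\geq2}\Delta_\rho P_{\alpha\alpha}\geq-4|\mathring B|^2\sigma .
    \end{equation}
    On the other hand, $-\Delta_\rho f\geq2\sigma^2+8|\mathring B|^2f$ by \eqref{eq:f} and \eqref{eq:sigma_bounds}. Therefore
    \begin{align*}
        \Delta_\rho\omega&=\frac{2\sigma}f\Delta_\rho\sigma-\frac{\sigma^2}{f^2}\Delta_\rho f+\frac2f\left|\nabla\sigma-\frac\sigma f\nabla f\right|^2\\
        &\geq-8|\mathring B|^2\omega+2\omega^2+8|\mathring B|^2\omega=2\omega^2 .\qedhere
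    \end{align*}
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Fix $q_0\in M$. By Corollary \ref{cor:f}, either $B\equiv0$ or $f>0$ everywhere.

    If $B\equiv0$, the tangent space $dx(T_qM)$ does not depend on $q$, and it contains $\vec v$ since $\vec v^\perp=\mathbf H=0$. Thus $x$ is a local isometry into an affine $n$-plane. Completeness makes it a covering map, and hence an isometry onto the plane. This is alternative (1).

    If $f>0$, then $|\mathbf H|>0$. Proposition \ref{prop:omega} and Lemma \ref{lem:liouville} give $\omega\equiv0$, so $\sigma\equiv0$ and $B_I\equiv0$. The component of \eqref{eq:gradH} orthogonal to $\nu$ is
    \begin{equation*}
        |\mathbf H|\nabla^\perp_X\nu=-B_I(X,\vec v^\top)=0,
    \end{equation*}
    so $\nu$ is parallel. The rest is the classical reduction of codimension, as in \cite{Erbacher}. For tangent fields $X,Y$,
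    \begin{equation*}
        \overline\nabla_XY=\nabla_XY+\langle B(X,Y),\nu\rangle\nu,\qquad\overline\nabla_X\nu=-S_\nu X .
    \end{equation*}
    The bundle $dx(TM)\oplus\mathbb R\nu$ is therefore $\overline\nabla$-parallel. Since $M$ is connected, all its fibres equal a single $(n+1)$-dimensional subspace $W$. As $dx$ takes values in $W$, the image of $x$ lies in $A=x(q_0)+W$. Also $\vec v=\vec v^\top+|\mathbf H|\nu\in W$. The field $\nu$ is a global unit normal for $x:M\to A$, so $M$ is orientable. Neither $\mathbf H$ nor $\vec v^\perp$ changes when $\mathbb R^{n+p}$ is replaced by $A$, so \eqref{eq:translator} holds in $A$. This is alternative (2).
\end{proof}

\begin{rem}[Closed flows]
    The same computation gives a planarity estimate with an explicit constant. Consider a closed mean curvature flow of dimension $n\geq2$ on $[0,T)$, with $f>0$ at $t=0$. For the metric-compatible time derivative $\nabla_t$ of \cite{AB}, the evolution equations of $B$ and $\mathbf H$ are \eqref{eq:simonsB} and \eqref{eq:simonsH} with $\Delta^\perp-\nabla_t$ in place of $\Delta^\perp_\rho$. Extend an eigenbasis of $P$ by parallel transport, first in time and then along radial geodesics. The proofs of \eqref{eq:key}, \eqref{eq:f} and Proposition \ref{prop:omega} then apply with $\Delta-\partial_t$ in place of $\Delta_\rho$. Hence $f$ stays positive and $(\partial_t-\Delta)\omega\leq-2\omega^2$, so $\omega\leq\frac1{2t}$ by the maximum principle. Since $f\leq\frac1{3n}|\mathbf H|^2$,
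    \begin{equation*}
        |B_I|^2\leq\sqrt{\frac f{2t}}\leq\frac{|\mathbf H|}{\sqrt{6nt}}\qquad\text{for }0<t<T .
    \end{equation*}
    This is an estimate of the form $|B_I|^2\leq Ct^{-s}|\mathbf H|^{2-2s}$ with $s=\frac12$. For comparison, \cite{Ruatta} obtains $s\leq\frac16$ for $n\geq5$, with a constant that depends on $\varepsilon_0$.
\end{rem}

\begin{thebibliography}{IRR26b}

\bibitem[AB10]{AB}
B.~Andrews and C.~Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem[Che26]{Cheng}
L.~Cheng, \emph{Local convexity and planarity estimates for mean curvature flow}, arXiv:2610.21903.

\bibitem[CY75]{ChengYau}
S.-Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[CdCK70]{CdCK}
S.-S.~Chern, M.~do Carmo and S.~Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, Functional Analysis and Related Fields, Springer, 1970, 59--75.

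\bibitem[Cho26]{Chow}
T.-K.~A.~Chow, \emph{Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow}, arXiv:2610.25610.

\bibitem[Erb71]{Erbacher}
J.~Erbacher, \emph{Reduction of the codimension of an isometric immersion}, J. Differential Geom. \textbf{5} (1971), 333--340.

\bibitem[Ham82]{Hamilton}
R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[Hui84]{Huisken}
G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem[IRR26a]{IRRs}
D.~Impera, M.~Rimoldi and F.~Ruatta, \emph{Classification of quadratically pinched self-shrinkers in higher codimension}, arXiv:2602.19681.

\bibitem[IRR26b]{IRR}
D.~Impera, M.~Rimoldi and F.~Ruatta, \emph{Classification of quadratically pinched translators in higher codimension}, arXiv:2610.01713.

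\bibitem[LNZ25]{LNZ}
T.-K.~Lee, K.~Naff and J.~Zhu, \emph{Planarity and convexity for pinched ancient solutions of mean curvature flow}, arXiv:2504.17922.

\bibitem[Lu11]{Lu}
Z.~Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261} (2011), 1284--1308.

\bibitem[Lyn26]{Lynch}
S.~Lynch, \emph{The planarity estimate in dimensions five and six}, arXiv:2609.39330.

\bibitem[Naf22]{Naff}
K.~Naff, \emph{A planarity estimate for pinched solutions of mean curvature flow}, Duke Math. J. \textbf{171} (2022), 443--482.

\bibitem[Omo67]{Omori}
H.~Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem[Rua26]{Ruatta}
F.~Ruatta, \emph{Planarity estimates and classification of ancient flows at the Andrews--Baker threshold}, arXiv:2610.39877.

\bibitem[Sim68]{Simons}
J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

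\bibitem[Yau75]{Yau}
S.-T.~Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
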